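\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the steady-state bounds for the Join the Shortest Queue model in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman proved that in a stationary Join the Shortest Queue system with $n$ servers in the Halfin-Whitt regime, the mean number of non-empty buffers is $O(\sqrt n)$ and the mean number of buffers holding two or more customers is $O(1)$. We derive this theorem from one explicit test function, a sum of two exponentials, whose drift can be computed exactly. The proof needs no fluid model, differential equation or Taylor expansion. It also gives more: the diffusion-scaled number of non-empty buffers has a uniformly bounded exponential moment, and the $O(1)$ bound improves to one that decays exponentially in $\sqrt n$. The same calculation supplies a Lyapunov function for the diffusion limit, from which we recover its exponential ergodicity and the convergence of the stationary distributions.
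\end{abstract}

\section{Introduction.} \label{sec:intro}
Customers arrive at a bank of $n$ servers in a Poisson stream of rate $n\lambda$, and bring independent exponential service requirements with mean one. Every server has its own unlimited buffer. Under the Join the Shortest Queue (JSQ) policy, an arrival goes to a server with the fewest customers and stays there until served. Write $Q_i(t)$ for the number of servers holding at least $i$ customers at time $t$. For $0<\lambda<1$, the continuous time Markov chain (CTMC) $Q(t)=(Q_i(t))_{i\ge1}$ is positive recurrent \cite{Bram2011}, and we denote by $Q=(Q_i)_{i \ge 1}$ a vector with its stationary law.

Our setting is the Halfin-Whitt regime \cite{HalfWhit1981}, where $\beta>0$ is fixed, $n>\beta^2$, and
\begin{align}
\lambda=1-\beta/\sqrt n. \label{eq:hw}
\end{align}
Eschenfeldt and Gamarnik \cite{EschGama2018} identified the diffusion limit of this system on bounded time intervals. Braverman \cite{Brav2020} carried the limit over to the steady state. His main theorem provides a constant $C(\beta)$ for which
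\begin{align}
n-\E Q_1\le C(\beta)\sqrt n,\qquad \E Q_2\le C(\beta)\sqrt n,\qquad \E Q_i\le C(\beta),\quad i\ge3, \label{eq:introresults}
\end{align}
for all $n$. The proof compares the CTMC with its fluid model. It solves a first-order partial differential equation with an oblique boundary condition, region by region, using fluid hitting times expressed through the Lambert W function. The second derivatives of the solution are then estimated, and a bootstrap handles $i \geq 3$.

We show that \eqref{eq:introresults} follows from applying the generator of the CTMC to the single function
\begin{align}
f(q)=r^{q_2}+r^{q_2-2(n-q_1)-1},\qquad r=1+\frac{\beta}{4\sqrt n}. \label{eq:f}
\end{align}
The first term is the quantity whose mean we want to bound. The second is a mirror image of the first, chosen so that one formula describes the effect of an arrival whether or not there is an idle server. The reflecting boundary then drops out of the calculation. What is left is bounded using Bernoulli's inequality and $1+u\le e^u$.

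\subsection{Literature review and contributions.} \label{sec:lit}
The closest work is \cite{Brav2020}. The bounds \eqref{eq:introresults}, the exponential ergodicity of the diffusion and the interchange of limits all originate there. We also keep one idea from its proof: the term containing $Q_3$ can be cancelled, in expectation, against the arrivals that find $Q_2=n$. The flow balance identity behind this cancellation is reproved as Lemma~\ref{lem:flow}. Later work obtained convergence rates for finite buffers \cite{Brav2023}, and extended the bounds to heterogeneous servers \cite{BukeMukhTeki2026}.

Several other routes to the steady state are known. Banerjee and Mukherjee \cite{BaneMukh2019} use regeneration to prove ergodicity and tail estimates for the diffusion limit. Zhao, Banerjee and Mukherjee \cite{ZhaoBaneMukh2021} analyze renewal cycles of the CTMC itself, and obtain stretched-exponential tail bounds for a range of loads that includes \eqref{eq:hw}. For lighter loads and finite buffers, Liu and Ying \cite{LiuYing2018} combine Stein's method with a state space collapse estimate. Most recently, You \cite{You2026} proves steady-state convergence for a large class of policies that contains JSQ. That work rests on idleness-weighted occupancy estimates, obtained from a cubic potential and a product identity, and it takes the ergodicity of the Halfin-Whitt diffusion from \cite{Brav2020}. It is much more general than the present paper, which treats only JSQ.

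Exponential test functions are classical \cite{Haje1982}, and they have been applied to JSQ under much heavier loads, together with state space collapse \cite{JhunHurtMagu2023}. Pang and You \cite{PangYou2026} study a related reflected equation driven by stable noise, for which they construct a Lyapunov function satisfying the oblique boundary condition. They also remove the linear decay of the queue coordinate by an exponential factor and a change of time, as we do in Section~\ref{app:overlap}.

Our contribution is the function \eqref{eq:f}, which satisfies the boundary condition of the CTMC exactly for every $n$. It reduces all of \eqref{eq:introresults} to flow balance and one pointwise inequality. There are no hitting times, derivative bounds or preliminary moment estimates, and state space collapse comes out as a consequence.

\subsection{Notation.}
We write $1(A)$ for the indicator of $A$, $u^+=\max(u,0)$, and $\Rightarrow$ for convergence in distribution. For a smooth function on $\Omega=(-\infty,0]\times[0,\infty)$, subscripts denote partial derivatives.

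Section~\ref{sec:main} states the results. The complete proof of \eqref{eq:introresults} is in Sections~\ref{sec:tightness} and~\ref{sec:lyapunov}. Section~\ref{sec:difflimit} and the appendix deal with the diffusion limit, and play no part in that proof.

\section{Model and main results.} \label{sec:main}
The state space $S$ of the CTMC consists of the integer sequences $n\ge q_1\ge q_2\ge\cdots\ge0$ that are eventually zero. Set $q_0=Q_0=n$, and let $e^{(i)}$ be the $i$th unit vector. The generator is
\begin{align*}
G_Qg(q)=\sum_{i\ge1}\Big[n\lambda 1(q_{i-1}=n>q_i)\big(g(q+e^{(i)})-g(q)\big)+(q_i-q_{i+1})\big(g(q-e^{(i)})-g(q)\big)\Big].
\end{align*}
Put $X_1(t)=(Q_1(t)-n)/n$ and $X_i(t)=Q_i(t)/n$ for $i\ge2$, and define $X_i$ from $Q_i$ in the same way. We begin by recalling the process-level limit. It is needed only to define the diffusion and to prove Proposition~\ref{prop:interchange}.

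\begin{theorem}[\cite{EschGama2018}; see also \cite{MukhBorsLeeuWhit2016}] \label{thm:transient}
Let $W$ be a standard Brownian motion independent of $Y(0)\in\Omega$. The equations
\begin{align}
&Y_1(t)=Y_1(0)+\sqrt2W(t)+\int_0^t\big(-Y_1(s)+Y_2(s)-\beta\big)ds-U(t),\notag\\
&Y_2(t)=Y_2(0)-\int_0^tY_2(s)\,ds+U(t) \label{eq:diffusion}
\end{align}
have a unique continuous solution in which $Y(t)\in\Omega$, and $U$ starts at zero, is non-decreasing, and grows only when $Y_1=0$. If $\sqrt n(X_1(0),X_2(0))\Rightarrow Y(0)$ and $\sqrt nX_i(0)\Rightarrow0$ for $i\ge3$, then $\sqrt n(X_1(\cdot),X_2(\cdot))\Rightarrow Y(\cdot)$ in the topology of uniform convergence on bounded intervals.
\end{theorem}

The main result is the following.

\begin{theorem} \label{thm:main}
Let $\beta>0$ and $C_0=4e^{\beta^2/4}/\beta^2$. For every $n>\beta^2$,
\begin{align}
\E\Big(1+\frac{\beta}{4\sqrt n}\Big)^{Q_2}\le C_0. \label{eq:mgf}
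\end{align}
Moreover,
\begin{align}
&\E\abs{\sqrt nX_1}=\beta,\qquad \E\abs{\sqrt nX_2}\le 4C_0/\beta, \label{eq:thm1}\\
&\E\abs{nX_i}\le C_0\,ne^{-\beta\sqrt n/5}\le 50C_0/\beta^2,\qquad i\ge3. \label{eq:thm2}
\end{align}
\end{theorem}

The bounds \eqref{eq:thm1}--\eqref{eq:thm2} contain \eqref{eq:introresults}, which is Theorem~2 of \cite{Brav2020}. We also reprove the two remaining conclusions of that paper.

\begin{theorem} \label{thm:ergodic}
The diffusion \eqref{eq:diffusion} is positive Harris recurrent, with a unique stationary distribution $\pi$. Let
\begin{align}
V(x)=e^{\beta x_2/4}+e^{\beta(x_2+2x_1)/4}+x_1^2. \label{eq:V}
\end{align}
Then $\pi(V)<\infty$, and there are $B<\infty$ and $\rho\in(0,1)$, depending only on $\beta$, with
\begin{align}
\sup_{\abs g\le V}\abs{\E_xg(Y(t))-\pi(g)}\le BV(x)\rho^t,\qquad x\in\Omega,\ t\ge0. \label{eq:ergodic}
\end{align}
\end{theorem}

\begin{proposition} \label{prop:interchange}
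The law of $\sqrt n(X_1,X_2)$ converges weakly to $\pi$ as $n\to\infty$.
\end{proposition}

\section{Proving tightness.} \label{sec:tightness}
The total jump rate of the CTMC never exceeds $2n$. We may therefore sum the stationary balance equations against any bounded $g:S\to\R$, which gives
\begin{align}
\E G_Qg(Q)=0. \label{eq:bar}
\end{align}

\begin{lemma} \label{lem:flow}
For every $i\ge1$, $\E Q_i=n\lambda\Prob(Q_{i-1}=n)$.
\end{lemma}
\begin{proof}
The count $N=\sum_{j\ge i}q_j$ goes up by one at rate $n\lambda1(q_{i-1}=n)$ and down by one at rate $q_i$. For a positive integer $\ell$, the function $g=\min(N,\ell)$ thus satisfies
\begin{align*}
G_Qg(q)=n\lambda1(q_{i-1}=n,\ N<\ell)-q_i1(N\le\ell).
\end{align*}
Apply \eqref{eq:bar} and let $\ell\to\infty$.
\end{proof}

From now on we use the constants
\begin{align*}
b=n(1-\lambda)=\beta\sqrt n,\qquad m=\frac4{1-\lambda}=\frac{4\sqrt n}\beta,\qquad r=1+\frac1m,\qquad a=\frac bm=\frac{\beta^2}4.
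\end{align*}
The only other ingredient is the next inequality, which we verify in Section~\ref{sec:lyapunov}.

\begin{lemma} \label{lem:drift}
Let $f$ be given by \eqref{eq:f}, and let $\kappa=(r^2-1)r^{n-1}$. For every $q\in S$,
\begin{align}
G_Qf(q)\le\frac{e^a-ar^{q_2}}r+\kappa\big(q_3-n\lambda1(q_2=n)\big). \label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take stationary expectations in \eqref{eq:drift}. The left side has mean zero by \eqref{eq:bar}, since $f$ takes finitely many values. The term multiplying $\kappa$ has mean zero by Lemma~\ref{lem:flow}. Hence $\E r^{Q_2}\le e^a/a=C_0$, which is \eqref{eq:mgf}.

Lemma~\ref{lem:flow} with $i=1$ gives $n-\E Q_1=\beta\sqrt n$, and $r^{Q_2}\ge 1+Q_2/m$ gives $\E Q_2\le mC_0$. This is \eqref{eq:thm1}. Finally, for $i\ge3$, Lemma~\ref{lem:flow} and Markov's inequality yield
\begin{align*}
\E Q_i\le\E Q_3=n\lambda\Prob(Q_2=n)\le C_0\,nr^{-n}.
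\end{align*}
Since $m>4$, we have $\log r\ge1/(m+1)\ge4/(5m)$. Therefore $r^n\ge e^{\beta\sqrt n/5}\ge\beta^2n/50$, and \eqref{eq:thm2} follows.
\end{proof}

\section{The Lyapunov function.} \label{sec:lyapunov}
Let $k=n-q_1$ be the number of idle servers, so that the two exponents in \eqref{eq:f} are $q_2$ and $q_2-2k-1$. Here is the reason for this choice. When $k\ge1$, an arrival adds $2$ to the second exponent. If the same rule held at $k=0$, it would send the pair $(q_2,q_2-1)$ to $(q_2,q_2+1)$. What really happens is that $q_2$ grows by one, and the pair becomes $(q_2+1,q_2)$. A symmetric function of the two exponents does not see the difference.

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Set $w=r^{-2k-2}\in(0,1)$ and $\gamma=(r-1)r^{q_2-1}$, and note that $f(q)=r^{q_2}(1+rw)$. Three kinds of transition change $f$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
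transition & rate & change in $f$\\ \hline
arrival, while $q_2<n$ & $n\lambda$ & $+\gamma(r+1)r^2w$\\
departure from a server with one customer & $q_1-q_2$ & $-\gamma(r+1)w$\\
departure from a server with two customers & $q_2-q_3$ & $-\gamma(1+rw)$
\end{tabular}
\end{center}
Indeed, an arrival with $k\ge1$ multiplies $w$ by $r^2$. An arrival with $k=0$ and $q_2<n$ multiplies $f$ by $r$, which adds $\gamma(r+1)$; this agrees with the table because $r^2w=1$ there. The two kinds of departure divide $w$ by $r^2$ and $f$ by $r$, respectively.

When $q_2=n$, an arrival leaves $f$ unchanged, whereas the expression in the first row equals $\kappa$. Summing the rows gives the identity
\begin{align}
G_Qf(q)=\gamma\Big[(r+1)w(n\lambda r^2-q_1)-(1-w)q_2\Big]+\gamma(1+rw)q_3-\kappa n\lambda1(q_2=n). \label{eq:exact}
\end{align}
Since $q_2\le n$ and $w<1$, the coefficient $\gamma(1+rw)$ of $q_3$ is at most $\kappa$.

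It remains to bound the square bracket. First,
\begin{align*}
\lambda r^2=\Big(1-\frac4m\Big)\Big(1+\frac1m\Big)^2\le1-\frac2m,\qquad\text{so}\qquad n\lambda r^2-q_1\le k-\frac b2.
\end{align*}
Second, by Bernoulli's inequality,
\begin{align*}
\frac1w\ge1+k(r^2-1)=1+\frac{k(r+1)}m,\qquad\text{so}\qquad(r+1)wk\le m(1-w).
\end{align*}
As $r+1\ge2$, the bracket is at most
\begin{align*}
-wb+(1-w)(m-q_2)=-b+(1-w)m\Big(1+a-\frac{q_2}m\Big)\le-b+me^{a-q_2/m}\le m\big(e^ar^{-q_2}-a\big).
\end{align*}
Both inequalities use $1+u\le e^u$, the second in the form $r\le e^{1/m}$. Multiplying by $\gamma=r^{q_2-1}/m$ gives \eqref{eq:drift}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The diffusion limit: exponential ergodicity.} \label{sec:difflimit}
For a smooth function $g$ on $\Omega$, let
\begin{align*}
G_Yg(x)=(-x_1+x_2-\beta)g_1(x)-x_2g_2(x)+g_{11}(x).
\end{align*}
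If $g_1(0,x_2)=g_2(0,x_2)$ for all $x_2 \ge 0$, then the $dU$ terms in It\^o's formula cancel, and $g(Y(t))-\int_0^tG_Yg(Y(s))ds$ is a local martingale. The first two terms of \eqref{eq:V} are the diffusion-scale limit of \eqref{eq:f}, and the third makes the sublevel sets compact. The next result is an explicit form of Theorem~4 of \cite{Brav2020}.

\begin{theorem} \label{thm:foster}
The function $V$ in \eqref{eq:V} satisfies $V\ge1$, $V_1(0,x_2)=V_2(0,x_2)$, and $V(x)\to\infty$ as $\abs x\to\infty$ in $\Omega$. With $c=\min(\beta^2/16,1/2)$ and $d=e^{\beta^2/4}+\beta^2+2$,
\begin{align}
G_YV(x)\le-2cV(x)+d\le-cV(x)+d1(x\in K),\qquad x\in\Omega, \label{eq:foster}
\end{align}
where $K$ is the compact set $\{V\le d/c\}$.
\end{theorem}

\subsection{Proving Theorem~\ref{thm:foster}.}
Let $\theta=\beta/4$, so that $a=\beta\theta$. At $x_1=0$, both $V_1$ and $V_2$ equal $2\theta e^{\theta x_2}$. The lower bound and the growth of $V$ are clear, as is the second inequality in \eqref{eq:foster}.

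For the first inequality, put $w=e^{2\theta x_1}\in(0,1]$ and $F(x)=e^{\theta x_2}(1+w)$, so that $V=F+x_1^2$. From $1/w\ge1+2\theta\abs{x_1}$ we get $2\theta w\abs{x_1}\le1-w$. Following the proof of Lemma~\ref{lem:drift},
\begin{align*}
G_YF(x)&=e^{\theta x_2}\big[2\theta w\abs{x_1}-wa-(1-w)\theta x_2\big]\\
&\le e^{\theta x_2}\big[-a+(1-w)(1+a-\theta x_2)\big]\le e^a-ae^{\theta x_2}\le e^a-\frac a2F(x).
\end{align*}
Since $x_1x_2\le0$, we also have
\begin{align*}
G_Y(x_1^2)=-2x_1^2+2x_1x_2-2\beta x_1+2\le-x_1^2+\beta^2+2.
\end{align*}
Adding the two bounds proves \eqref{eq:foster}. \qed

\subsection{Proving Theorem~\ref{thm:ergodic}.}
To pass from a drift inequality to ergodicity, one needs the process to mix on compact sets. This is left implicit in \cite{Brav2020}. Because the noise in \eqref{eq:diffusion} is degenerate, we give a proof in Section~\ref{app:overlap}. Let $P_t$ be the transition kernel of the diffusion.

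\begin{lemma} \label{lem:overlap}
For each compact $C\subset\Omega$ there is an $\epsilon>0$ such that
\begin{align}
P_1(x,A)-P_1(x',A)\le1-\epsilon\qquad\text{for all $x,x'\in C$ and all Borel sets $A$.} \label{eq:overlap}
\end{align}
\end{lemma}

We use Harris' theorem in the following standard form; see \cite[Chapter 18]{DoucMoulPrioSoul2018} and also \cite{HairMatt2011}. \emph{Let $P_1$ be a Markov kernel and $V\ge1$ a finite measurable function with $P_1V\le\alpha V+d'$, where $0<\alpha<1$ and $d'<\infty$. Suppose that every sublevel set $C$ of $V$ satisfies \eqref{eq:overlap} for some $\epsilon>0$. Then $P_1$ has a unique invariant probability measure $\pi$. Moreover, $\pi(V)<\infty$, and for some $B<\infty$ and $\rho\in(0,1)$ we have $|P_1^jg-\pi(g)|\le B\rho^jV$ for all $\abs g\le V$ and all integers $j\ge0$.}

By Theorem~\ref{thm:foster} and It\^o's formula, $e^{2ct}(V(Y(t))-d/(2c))$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives
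\begin{align}
P_tV\le e^{-2ct}V+d/(2c),\qquad t\ge0. \label{eq:semigroup}
\end{align}
In view of Lemma~\ref{lem:overlap}, Harris' theorem applies. For any $s\ge0$ the measure $\pi P_s$ is invariant for $P_1$, and hence equals $\pi$. Thus $\pi$ is the unique stationary distribution of the diffusion. If $\abs g\le V$, then $\abs{P_sg}\le(1+d/(2c))V$ by \eqref{eq:semigroup}. Writing $t=j+s$ with $s\in[0,1)$ and applying the discrete-time bound to $P_sg$ proves \eqref{eq:ergodic}, with a larger $B$.

For recurrence, suppose $\pi(A)>0$, and let $p(x)$ be the probability, starting from $x$, that $Y(j)\in A$ for infinitely many integers $j$. Since $p=P_jp$ for all $j$, \eqref{eq:ergodic} shows that $p$ is constant, and also that $p\ge\lim_jP_j(x,A)=\pi(A)>0$. L\'evy's zero-one law then forces $p=1$. \qed

\section{Conclusion.}
The steady-state bounds for JSQ in the Halfin-Whitt regime do not require solving the Poisson equation of the fluid model. It is enough to match the boundary condition, which every symmetric function of $q_2$ and $q_2-2(n-q_1)-1$ does, and to choose one whose drift is easy to bound. A sum of exponentials works for both the CTMC and its diffusion limit.

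We have not optimized the constants. As in \cite{Brav2020}, the term containing $q_3$ cancels only after taking stationary expectations, so Lemma~\ref{lem:drift} does not give a rate of convergence to stationarity for the CTMC itself.

\appendix
\section{Miscellaneous proofs.}

\subsection{Lemma~\ref{lem:overlap}.} \label{app:overlap}
We use Skorokhod's lemma, Girsanov's theorem, and the joint density of Brownian motion and its maximum, all of which are in \cite{KaraShre1991}. The use of Girsanov's theorem to obtain total variation convergence for this diffusion was suggested in \cite{BaneMukh2019}.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Choose $R\ge1$ with $C\subset[-R,0]\times[0,R]$, and start the diffusion at $x\in C$. Let $Z(t)=e^t(Y_1(t)+Y_2(t))$ and $M(t)=e^tY_2(t)$. By \eqref{eq:diffusion},
\begin{align*}
dZ(t)=e^t\big(\sqrt2\,dW(t)+(Y_2(t)-\beta)dt\big),\qquad dM(t)=e^tdU(t).
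\end{align*}
The process $M$ is non-decreasing, satisfies $M\ge Z$, and grows only when $M=Z$. Skorokhod's lemma therefore gives $M(t)=\max\big(x_2,\max_{s\le t}Z(s)\big)$.

Next we remove the drift of $Z$. Let $h(t)=(\min(Y_2(t),R+2)-\beta)/\sqrt2$, so that $\abs h\le h_0:=R+2+\beta$, and define
\begin{align*}
L=\exp\Big(-\int_0^1h\,dW-\frac12\int_0^1h^2ds\Big),\qquad
\tilde Z(t)=Z(0)+\sqrt2\int_0^te^s\big(dW(s)+h(s)ds\big).
\end{align*}
Then $\E_xL^2\le e^{h_0^2}$. Under $d\tilde\Prob=L\,d\Prob_x$, the process $\tilde Z$ on $[0,1]$ is a Brownian motion started at $Z(0)\in[-R,R]$ and run with the clock $e^{2t}-1$. With $T=e^2-1$, the pair $(\tilde Z(1),\max_{s\le1}\tilde Z(s))$ has density
\begin{align*}
\frac{2u}{\sqrt{2\pi T^3}}\,e^{-u^2/(2T)},\qquad u=2y-z-Z(0),
\end{align*}
at the points $(z,y)$ with $y>\max(z,Z(0))$. On the unit square $H=(0,1)\times(R+1,R+2)$ we have $R+1\le u\le3R+4$. Hence the density is at least some $\delta>0$ on $H$, where $\delta$ depends only on $R$.

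Until $Z$ reaches $R+2$ we have $Y_2\le M\le R+2$, and so $\tilde Z=Z$. Consequently, whenever the pair above lies in $H$, it equals $(Z(1),M(1))$. Let $\mu_x$ be the law of $(Z(1),M(1))$ under $\Prob_x$, and write $\abs{\,\cdot\,}$ for area. By the Cauchy--Schwarz inequality, every Borel set $A\subset\R^2$ satisfies
\begin{align*}
\delta\abs{A\cap H}\le\tilde\Prob\big((Z(1),M(1))\in A\big)\le\big(e^{h_0^2}\mu_x(A)\big)^{1/2}.
\end{align*}
Put $\eta=\delta^2e^{-h_0^2}$. For $x,x'\in C$ it follows that
\begin{align*}
\mu_x(A)-\mu_{x'}(A)=1-\mu_x(A^c)-\mu_{x'}(A)\le1-\eta\big(\abs{A^c\cap H}^2+\abs{A\cap H}^2\big)\le1-\eta/2.
\end{align*}
This proves \eqref{eq:overlap}, because $Y(1)$ is a fixed linear function of $(Z(1),M(1))$.
\end{proof}

\subsection{Proposition~\ref{prop:interchange}.}
\begin{proof}[Proof of Proposition~\ref{prop:interchange}]
This is the usual limit-interchange argument, as in \cite{Brav2020}. By Theorem~\ref{thm:main}, the laws of $\sqrt n(X_1,X_2)$ are tight and $\Prob(Q_3>0)\to0$. Let $\nu$ be a weak limit of these laws along some subsequence, and start each CTMC in stationarity. For every $t$, the vector $\sqrt n(X_1(t),X_2(t))$ then converges in law to $\nu$ along the subsequence. By Theorem~\ref{thm:transient}, it also converges in law to $\nu P_t$. So $\nu$ is stationary for the diffusion, and $\nu=\pi$ by Theorem~\ref{thm:ergodic}.
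\end{proof}

\end{document}
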